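\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\ep}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\dist}{\operatorname{dist}}

\title[Self-similar solutions for arbitrary homogeneous data]{Forward self-similar solutions of the Hardy-H\'enon parabolic equation for arbitrary homogeneous data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the equation $\partial_tu-\Delta u=|x|^\gamma|u|^{\alpha-1}u$ on $\R^d$, $d\ge2$, has a forward self-similar solution for every scale-invariant initial datum with integrable angular part. This holds for all $\gamma>-2$ and all $\alpha$ above the Fujita exponent, including the Sobolev supercritical range, with no condition on the size, sign or symmetry of the datum. The solutions are regular for $t>0$. If $\alpha\ge\frac{d+1}{d-1}$, they can be chosen to attain the datum in $L^1_{loc}$ and to satisfy the integral equation with an absolutely convergent integral. Two nonexistence results show that the decay exponents of our profiles cannot be improved in general. The results are new also for $\gamma=0$.
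\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and setting of the problem}
This paper concerns the Hardy-H\'enon parabolic equation
\begin{equation}\label{HH}
\partial_tu-\Delta u=|x|^\gamma F(u),\qquad F(u):=|u|^{\alpha-1}u,\qquad (t,x)\in(0,\infty)\times\R^d .
\end{equation}
Put $k:=\frac{2+\gamma}{\alpha-1}$. The maps $u\mapsto\lambda^ku(\lambda^2t,\lambda x)$, $\lambda>0$, preserve \eqref{HH}, and a solution fixed by all of them is called {\it forward self-similar}. It has the form $u(t,x)=t^{-k/2}f(x/\sqrt t)$, where the profile $f$ solves
\begin{equation}\label{profile}
\Delta f+\tfrac12y\cdot\nabla f+\tfrac k2f+|y|^\gamma F(f)=0\quad\text{in }\R^d.
\end{equation}
The corresponding initial data are the homogeneous functions
\begin{equation}\label{data}
\varphi(x)=\omega(x/|x|)\,|x|^{-k},\qquad \omega\in L^1(\Sp),\quad \Sp:=\Sp^{d-1}.
\end{equation}
We assume throughout that
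\begin{equation}\label{range}
d\ge2,\qquad\gamma>-2,\qquad\alpha>\alpha_F(d,\gamma):=1+\frac{2+\gamma}d .
\end{equation}
Then $0<k<d$, so $\varphi$ is locally integrable. The basic question is which data \eqref{data} have a self-similar solution.

For {\it small} $\omega$, existence follows from the contraction principle. See \cite{CW} for $\gamma=0$ and \cite{BTW} for $\gamma<0$. Chikami, Ikeda and Taniguchi \cite{CIT} reached the whole range \eqref{range} by working in weighted Lebesgue spaces. {\it Radial} profiles have been studied by ODE methods in \cite{HW,SW,Wang,Hir,ISS}, and {\it positive} non-radial ones in \cite{Nai}.

Much less is known for large data. For $\gamma=0$ and $\omega$ a large constant, there is no nonnegative solution. Cazenave, Dickstein, Naumkin and Weissler \cite{CDNW} proved that there are nevertheless infinitely many sign-changing radial self-similar solutions if $(d-2)\alpha<d+2$. They also noted that there is no radial one if $(d-2)\alpha\ge d+2$. For the Navier-Stokes equations, Jia and \v Sver\'ak \cite{JS} removed the smallness assumption by degree theory and a priori bounds. Such bounds are not available for \eqref{profile}, since the radial solutions of \cite{CDNW} with a fixed datum form an unbounded set. To our knowledge, existence for general large $\omega$ was not known for any $d\ge2$, $\gamma$ and $\alpha$.

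Our purpose is to show that every datum \eqref{data} has a self-similar solution in the whole range \eqref{range}, and to determine how fast the profile can be made to decay.

\subsection{Main results}

\begin{definition}[Self-similar solution]
A {\it self-similar solution} is a function $u(t,x)=t^{-k/2}f(x/\sqrt t)$, where $f\in C(\R^d)$ is real-valued, grows at most polynomially, and solves \eqref{profile} in the sense of distributions. It has {\it initial datum} $\varphi$ if $u(t)\to\varphi$ in $\mathcal S'(\R^d)$ as $t\to0$. It is {\it mild} if, in addition,
\[
u(t)\to\varphi\ \text{ in }L^1_{loc}(\R^d)\qquad\text{and}\qquad |x|^\gamma|u|^\alpha\in L^1_{loc}([0,\infty)\times\R^d).
\]
\end{definition}

By elliptic regularity, $f$ is $C^2$ away from the origin, and everywhere if $\gamma\ge0$. Duhamel's formula, started at a time $t_0\downarrow0$, gives
\begin{equation}\label{duhamel}
u(t)=e^{t\Delta}\varphi+\lim_{t_0\downarrow0}\int_{t_0}^te^{(t-t')\Delta}\big(|\cdot|^\gamma F(u(t'))\big)\,dt'.
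\end{equation}
For a mild solution the integral over $(0,t)$ converges absolutely, because the integral of $|x|^\gamma|u|^\alpha$ over $(0,R^2)\times\{|x|<R\}$ is a constant times $R^{d-k}$.

\begin{thm}[Existence for arbitrary data]\label{t:all}
Assume \eqref{range}, and let $\omega\in L^1(\Sp)$. For every $s<k-\frac2\alpha$ and every $\ep>0$ there is a self-similar solution with initial datum \eqref{data} whose profile satisfies
\begin{equation}\label{decay}
|f(y)|\le\ep\,(1+|y|)^{-s},\qquad y\in\R^d.
\end{equation}
In particular, every $\omega\ne0$ has infinitely many self-similar solutions.
\end{thm}

\begin{thm}[Existence of mild solutions]\label{t:mild}
Assume \eqref{range} and $\alpha\ge\frac{d+1}{d-1}$, and let $\omega\in L^1(\Sp)$. For every $\ep>0$ there is a mild self-similar solution with initial datum \eqref{data} whose profile satisfies \eqref{decay} with $s=\frac\gamma{\alpha-1}$. Moreover, $|y|^{\frac\gamma{\alpha-1}}f(y)\to0$ as $|y|\to\infty$.
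\end{thm}

\begin{rem}[Range of exponents]
Theorem \ref{t:mild} covers the whole range \eqref{range} when $\gamma\ge\frac2{d-1}$. For $\gamma=0$ it covers all $\alpha\ge3$ if $d=2$ and all $\alpha\ge2$ if $d\ge3$, and the profiles vanish at infinity. Thus, if $\gamma=0$, $(d-2)\alpha\ge d+2$ and $\omega$ is a large constant, the positive radial datum $\varphi$ has infinitely many mild self-similar solutions, none of which is positive or radial.
\end{rem}

These profiles decay more slowly than the datum. The full rate $s=k$ is attained for a dense set of data.

\begin{cor}[Density]\label{c:dense}
Assume \eqref{range} and $\alpha\ge\frac{d+1}{d-1}$. The set of $\omega\in C^2(\Sp)$ which have a self-similar solution with $\sup_y(1+|y|)^k|f(y)|<\infty$ is dense in $L^1(\Sp)$.
\end{cor}

For general data the loss of decay is necessary. Put
\[
\cE(\omega):=\int_\Sp\Big(\frac12|\nabla_\Sp\omega|^2+\frac{k(d-2-k)}2\,\omega^2-\frac{|\omega|^{\alpha+1}}{\alpha+1}\Big)\,d\theta .
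\]
This is negative for all large multiples of any nonzero $C^2$ function.

\begin{thm}[Nonexistence]\label{t:non}
Assume \eqref{range}.
\begin{enumerate}[$(i)$]
\item Let $d\ge3$, $\alpha\ge1+\frac{2(2+\gamma)}{d-2}$ and $s>k-\frac2\alpha$. If $\omega\in C^2(\Sp)$ and $\cE(\omega)<0$, then no self-similar solution with initial datum \eqref{data} satisfies $\sup_y(1+|y|)^s|f(y)|<\infty$.
\item Let $0\le\omega\in L^1(\Sp)$, $\omega\ne0$. Suppose either that $s>\frac\gamma{\alpha-1}$, or that $s=\frac\gamma{\alpha-1}$ and $\alpha<\frac{d+1}{d-1}$. If $\ep$ is small enough, then no mild self-similar solution with initial datum \eqref{data} satisfies \eqref{decay}.
\end{enumerate}
\end{thm}

\begin{rem}[Optimality and the Kato class]
For $q=\infty$, the Kato norm used in \cite{CIT} is $\sup_{t>0}t^{(k-s)/2}\||x|^su(t)\|_{L^\infty}$, which equals $\||y|^sf\|_{L^\infty}$ for a self-similar function. The number $k-\frac2\alpha$ is the lower endpoint of the range of $s$ allowed there. Theorems \ref{t:all} and \ref{t:non} $(i)$ show that, for Sobolev critical and supercritical powers, it is exactly the decay threshold for solvability with arbitrary data. Theorem \ref{t:non} $(ii)$ shows that Theorem \ref{t:mild}, as stated, fails for any larger $s$ and for any $\alpha<\frac{d+1}{d-1}$.
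\end{rem}

\begin{rem}[What is not proved]
We do not know whether, for Sobolev subcritical $\alpha$, every bounded $\omega$ has a profile with the full decay $s=k$. We also leave open the endpoint $s=k-\frac2\alpha$, and the existence of mild solutions with large profiles when $\alpha<\frac{d+1}{d-1}$. The method does not apply to $d=1$.
\end{rem}

Let us describe the proof. We use the variables $\tau=t/|x|^2$ and $\theta=x/|x|$; in the radial case they give the inverted profile equation of \cite{SW}. For small $\tau$, equation \eqref{profile} becomes a perturbation of the Fujita equation on $\Sp$ with initial value $\omega$. A large $\omega$ would cause blow-up. We cancel $\omega$ before this happens by many concentrated blocks, whose mass is produced, wholly or in part, by the nonlinearity. The initial values of these blocks are produced in turn by a much finer generation of blocks, and so on. In the limit only $\omega$ is left at $\tau=0$. Note that $\frac{d+1}{d-1}$ is the Fujita exponent in dimension $d-1$.

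Several ideas come from earlier work. Cascades in which each scale cancels or produces the preceding one were used for the Navier-Stokes equations by Coiculescu and Palasek \cite{CP} and by Cheskidov, Dai and Palasek \cite{CDP}. The transfer from high to low frequencies behind the exponent $\frac2\alpha$ appears, for $\alpha=3$, in the norm inflation result of Chevyrev, Oh and Wang \cite{COW}. The growth of mass from zero $L^1$ data was found by Haraux and Weissler \cite{HW}, and at the Fujita exponent by Torebek \cite{Tor}. The energy identity in Section \ref{s:non} is the non-radial form of one in \cite{CDNW}.

Section \ref{s:est} shows how to correct an approximate solution to an exact one. Section \ref{s:blocks} constructs the blocks. The existence results are proved in Section \ref{s:ex} and Theorem \ref{t:non} in Section \ref{s:non}. The Appendix contains an elementary approximation lemma.

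\section{Linear and nonlinear estimates}\label{s:est}

We put $n:=d-1$ and $\beta:=\frac1{\alpha-1}$. We write $\dist$ for the geodesic distance on $\Sp$ and $\|\cdot\|_p$ for the norm of $L^p(\Sp)$. The notation $X\approx Y$ means $C^{-1}Y\le X\le CY$. The standard local estimates for linear parabolic equations that we use can be found in \cite{Lie}.

\subsection{Reduction to the sphere}
To a function $w(\tau,\theta)$ on $(0,\infty)\times\Sp$ we associate the self-similar function
\[
\widehat w(t,x):=|x|^{-k}\,w\big(t/|x|^2,\,x/|x|\big).
\]
Its profile is $f(y)=|y|^{-k}w(|y|^{-2},y/|y|)$. For $x\ne0$, polar coordinates give
\[
(\partial_t-\Delta)\widehat w=|x|^{-2}\,\widehat{\cL w},\qquad |x|^\gamma F(\widehat w)=|x|^{-2}\,\widehat{F(w)},
\]
where
\begin{equation}\label{L}
\cL:=\partial_\tau-\Delta_\Sp-(2\tau\partial_\tau+k)(2\tau\partial_\tau+k+2-d).
\end{equation}
So \eqref{HH} reads $\cL w=F(w)$. Up to a constant factor, \eqref{decay} is equivalent to
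\begin{equation}\label{decayw}
|w|\le\ep\tau^{-(k-s)/2}\quad(\tau\le1),\qquad |w|\le\ep\tau^{-k/2}\quad(\tau\ge1).
\end{equation}
The exponent $\frac{k-s}2$ equals $\frac1\alpha$ for $s=k-\frac2\alpha$, and it equals $\beta$ for $s=\frac\gamma{\alpha-1}$.

\subsection{Linear estimate}
Fix $0<\sigma<\frac{d-k}2$. For a function $E(\tau,\theta)$ and for $0\le\mu\in L^1(\Sp)$, define $\cG E$ and $\Psi_\mu$ by
\begin{align*}
\widehat{\cG E}(t)&:=\int_0^te^{(t-t')\Delta}\big(|\cdot|^{-2}\widehat E(t')\big)\,dt',\\
\widehat{\Psi_\mu}(t)&:=t^\sigma e^{t\Delta}\big(|x|^{-k-2\sigma}\mu(x/|x|)\big).
\end{align*}
Both right-hand sides are self-similar. We also set
\[
\bar\mu:=\mu+\|\mu\|_1,\qquad \Pi(\tau):=\tau^{-1}+\tau^{-1-\gamma/2}\,\mathbf 1_{\{\tau\ge1\}}.
\]

\begin{lem}[Linear estimate]\label{l:lin}
The following hold with constants independent of $\mu$.
\begin{enumerate}[$(1)$]
\item For $\tau\ge1$ we have $\Psi_\mu\approx\tau^{-k/2}\|\mu\|_1$. For $\tau\le1$,
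\[
\frac1C\int_{\dist(\theta,\theta')\le\sqrt\tau}\mu(\theta')\,d\theta'\le\tau^{\frac n2-\sigma}\Psi_\mu(\tau,\theta)\le C\int_\Sp e^{-\frac{\dist(\theta,\theta')^2}{C\tau}}\mu(\theta')\,d\theta'.
\]
In particular, $\|\Psi_\mu(\tau)\|_p\le C\tau^\sigma\|\mu\|_p$ for $\tau\le1$ and $p=1,\infty$.
\item $\cG(\Pi\Psi_{\bar\mu})\le C_0\Psi_{\bar\mu}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $l=k+2\sigma<d$. Then $\Psi_\mu=\tau^\sigma\int_\Sp K\mu\,d\theta'$, where
\[
K=(4\pi\tau)^{-d/2}\int_0^\infty r^{d-1-l}\exp\Big(-\frac{(1-r)^2+r|\theta-\theta'|^2}{4\tau}\Big)dr.
\]
For $\tau\ge1$, the substitution $r=\sqrt\tau\,r'$ gives $K\approx\tau^{-l/2}$. For $\tau\le1$, the lower bound follows by restricting to $1\le r\le1+\sqrt\tau$. For the upper bound, use $r|\theta-\theta'|^2\ge\frac12|\theta-\theta'|^2$ when $r\ge\frac12$, and $(1-r)^2\ge\frac18+\frac1{32}|\theta-\theta'|^2$ when $r<\frac12$.

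(2) The semigroup property gives $\cG(\tau^{-1}\Psi_{\bar\mu})=\sigma^{-1}\Psi_{\bar\mu}$. By (1), the remaining part of $\Pi\Psi_{\bar\mu}$ is at most $C\|\mu\|_1E$, where $E=\tau^{-1-(\gamma+k)/2}\mathbf 1_{\{\tau\ge1\}}$. The profile of $\cG E$ is
\[
\int_0^1t^{-1-\frac{\gamma+k}2}\,e^{(1-t)\Delta}\big(|x|^\gamma\mathbf 1_{\{|x|^2\le t\}}\big)(y)\,dt .
\]
The integrand is at most $Ct^{-1+(d-k)/2}e^{-|y|^2/C}$ for $t\le\frac12$, and at most $C(1-t)^{\min\{\gamma,0\}/2}e^{-|y|^2/C}$ for $t\ge\frac12$. Both bounds are integrable in $t$. By (1), the profile of $\Psi_1$ is comparable to $(1+|y|)^{-l}$. Hence $\|\mu\|_1\cG E\le C\|\mu\|_1\Psi_1\le C\Psi_{\bar\mu}$.
\end{proof}

\subsection{Nonlinear estimate}

\begin{prop}[Correction of an approximate solution]\label{p:corr}
There is $\kappa=\kappa(d,\gamma,\alpha,\sigma)>0$ with the following property. Let $W\in C^2((0,\infty)\times\Sp)$ vanish for $\tau\ge1$, and let $0\le\mu\in L^1(\Sp)$. Assume that, for $0<\tau\le1$,
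\[
|F(W)-\cL W|\le\tau^{-1}\Psi_\mu\qquad\text{and}\qquad |W|+\Psi_\mu\le\kappa\tau^{-\beta}.
\]
Then there is $v$ with $|v|\le2C_0\Psi_{\bar\mu}$ such that $\widehat W+\widehat v$ is a self-similar solution.
\end{prop}

\begin{proof}
We may assume $\mu\ne0$. Lemma \ref{l:lin} (1) at $\tau=1$ gives $\|\mu\|_1\le C\kappa$. Hence $\Psi_{\bar\mu}\le C\kappa\tau^{-\beta}$ for $\tau\le1$ and $\Psi_{\bar\mu}\le C\kappa\tau^{-k/2}$ for $\tau\ge1$. Let $X$ be the set of measurable $v$ with $|v|\le2C_0\Psi_{\bar\mu}$. It is complete for the norm $\sup|v|/\Psi_{\bar\mu}$. Since $k(\alpha-1)=2+\gamma$, every $v\in X$ satisfies
\[
(|W|+|v|)^{\alpha-1}\le C\kappa^{\alpha-1}\Pi .
\]
By Lemma \ref{l:lin} (2), the map $v\mapsto\cG\big(F(W+v)-\cL W\big)$ therefore has Lipschitz constant at most $\frac12$ on $X$ if $\kappa$ is small. It sends $0$ to an element of norm at most $C_0$. So it maps $X$ into itself and has a fixed point $v$.

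As $\widehat W$ vanishes for $|x|^2\le t$, the function $\widehat W+\widehat v$ solves \eqref{HH} in the sense of distributions on all of $(0,\infty)\times\R^d$. Its profile is locally bounded and grows at most polynomially. It is continuous by elliptic regularity, because $|y|^\gamma\in L^p_{loc}$ for some $p>\frac d2$.
\end{proof}

\section{Building blocks}\label{s:blocks}

In this section we work on $\R^n$, whose heat kernel is denoted by $G_\tau$. We treat two cases in parallel:
\begin{itemize}
\item[(O)] $\frac1\alpha<b<\beta$ and $\eta=1$ (oscillating blocks, for Theorem \ref{t:all});
\item[(P)] $\alpha\ge1+\frac2n$, $b=\beta$ and $0<\eta\le\eta_0$ (positive blocks, for Theorem \ref{t:mild}).
\end{itemize}
For a function $V(\tau,z)$ we write
\[
[V]:=|V|+|z||\nabla V|+\tau|\partial_\tau V|+\tau^2|\partial_\tau^2V|.
\]

\begin{lem}[Blocks]\label{l:block}
There are positive constants $\eta_0$, $c_1$, $C_1$ and $c\le\frac12$, depending only on $n,\alpha,b$, with the following property. For every sufficiently small $a>0$ there are $m\in[a,2a]$, $\rho\in(0,1)$ and a function $V\in C^2([0,1]\times\R^n)$, radial in $z$, such that, with
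\[
\ell:=\sqrt{\rho^2+\tau},\qquad\Gamma(\tau,z):=a\ell\,(\ell+|z|)^{-n-1},
\]
the following hold for $0<\tau\le1$. The constant $C$ may depend on $\eta$ but not on $a$.
\begin{enumerate}[$(1)$]
\item $|V|+a\ell^{-n}\le C_1\eta^\beta\tau^{-b}$.
\item $[V]+|\partial_\tau V-\Delta V-F(V)|\le C\tau^{c-1}\Gamma$ and $|V|^{\alpha-1}\le C\tau^{c-1}(1+\Gamma)$.
\item $|V|\le C\Gamma$ for $|z|\ge a^{(1+c)/n}$.
\item $\|V(\tau)-mG_\tau\|_{L^\infty}\le Ca^{1+c}\tau^{-(n+2)/2}$ for $\tau\ge a^c$.
\item In case {\rm(O)} there is a function $p$ with $p(0)=0$ and $|p|\le C_1$ such that, for $0\le\tau\le1$ and $\psi\in C^2_c(\R^n)$,
\[
\Big|\int V(\tau)\psi\,dz-mp(\tau)\psi(0)\Big|\le Ca(a^c+\sqrt\tau)\|\psi\|_{C^2}.
\]
In case {\rm(P)} we have $V\ge0$ and
\[
\int V(\tau)\,dz\le m,\qquad\int V(0)\,dz\le\frac m{1+c_1\eta},\qquad\int_0^1\!\!\int V^\alpha\,dz\,d\tau\le C_1\eta m .
\]
\end{enumerate}
\end{lem}

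Each assertion remains true when $c$ is decreased, and we decrease it below without comment.

\begin{proof}[Proof in case {\rm(O)}]
Let $\mathcal Z$ be the space of real radial functions whose Fourier transform lies in $C_c^\infty(\R^n\setminus\{0\})$. For $Y\in\mathcal Z$, the function $Y_0(t)=e^{t\Delta}Y$ is defined for $t\ge-1$. It is bounded by $C_M(2+t+|z|)^{-M}$ for every $M$, and so is each of its derivatives. We claim that $Y$ can be chosen so that
\begin{equation}\label{mass1}
\int_0^\infty\!\!\int F(Y_0)\,dz\,dt=1.
\end{equation}
Otherwise, by homogeneity, this integral vanishes for all $Y\in\mathcal Z$. Replacing $Y$ by $e^{t\Delta}Y$ and differentiating at $t=0$, we get $\int F(Y)\,dz=0$ on $\mathcal Z$. This is impossible, because $\mathcal Z$ is dense in the space of radial $L^\alpha$ functions.

Fix such a $Y$. Put $p_0(t):=\int_0^t\!\int F(Y_0)\,dz\,dt'$ and
\[
Y_1(t):=\int_{-1}^te^{(t-t')\Delta}F(Y_0(t'))\,dt'+p_0(-1)\,G_{t+1}.
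\]
Then $(\partial_t-\Delta)Y_1=F(Y_0)$ and $\int Y_1(t)\,dz=p_0(t)$. With $L=\sqrt{1+t}$ we have, for $t\ge0$,
\begin{equation}\label{Y1}
|Y_1|+L|\nabla Y_1|+L^2|\partial_tY_1|+L^4|\partial_t^2Y_1|\le CL^{-n}(1+|z|/L)^{-n-2}.
\end{equation}
Indeed, the bound on $|Y_1|$ holds for $t\ge-\frac12$ by the rapid decay of $F(Y_0)$. The other bounds follow from interior Schauder estimates on parabolic cylinders of radius $L/2$, applied to $Y_1$ and $\partial_tY_1$. Their sources $F(Y_0)$ and $F'(Y_0)\partial_tY_0$ are H\"older continuous, with rapidly decaying local norms. Also, \eqref{mass1} and the mean value theorem for the heat kernel give
\begin{equation}\label{Y1b}
\|Y_1(t)-G_t\|_{L^\infty}\le Ct^{-(n+1)/2},\qquad t\ge1.
\end{equation}

Set $\lambda:=\min\{2\alpha b-2,\,2b,\,\frac12\}>0$ and $c_0:=\frac{\alpha-1}\alpha$, and define
\[
m:=a,\qquad\rho:=a^{1/(n-\lambda)},\qquad A:=(a\rho^{-n-2})^{1/\alpha}=\rho^{-(2+\lambda)/\alpha}.
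\]
Then
\begin{equation}\label{A}
A\le\rho^{-2b},\qquad A\rho^{n+2}=aA^{1-\alpha}\le a\rho^{2c_0}.
\end{equation}
Let $V:=V_0+V_1$, where
\[
V_0:=A\,Y_0(\tau/\rho^2,z/\rho),\qquad V_1:=a\rho^{-n}\,Y_1(\tau/\rho^2,z/\rho).
\]
Thus $(\partial_\tau-\Delta)V=F(V_0)$ and, for every $M$,
\begin{equation}\label{V01}
[V_0]\le C_MA\Big(\frac\rho{\ell+|z|}\Big)^M,\qquad[V_1]\le C\Gamma .
\end{equation}

We have $|V_0|\le C\ell^{-2b}$ and $a\ell^{-n}\le\ell^{-\lambda}$. This gives (1), and in fact $|V_0|+|V_1|\le C\tau^{-b}$. Since $b(\alpha-1)<1$, we obtain
\[
(|V_0|+|V_1|)^{\alpha-1}\le C\tau^{c-1},\qquad |F(V_0)-F(V)|\le C\tau^{c-1}\Gamma .
\]
Taking $M=n+3$ in \eqref{V01} and using \eqref{A}, we get $[V_0]\le C\rho^{2c_0}\ell^{-2}\Gamma\le C\tau^{c_0-1}\Gamma$. This proves (2).

For (3), note that $|V_0|\le C_M\rho^{-2}(\rho/|z|)^{M-n-1}\Gamma$. If $\frac{1+c}n<\frac1{n-\lambda}$ and $|z|\ge a^{(1+c)/n}$, then $\rho/|z|$ is at most a fixed positive power of $\rho$. It suffices to take $M$ large.

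For (4), let $\tau\ge\rho^2$. By \eqref{Y1b}, $|V_1-aG_\tau|\le Ca\rho\,\tau^{-(n+1)/2}$. By \eqref{V01} with $M=n+2$, $|V_0|\le Ca\rho^{2c_0}\tau^{-(n+2)/2}$.

For (5), write $Y=\Delta Y^\sharp$ with $Y^\sharp\in\mathcal Z$. Integration by parts gives $|\int V_0\psi|\le CA\rho^{n+2}\|\psi\|_{C^2}$. By \eqref{Y1},
\[
\int V_1\psi\,dz=a\,p_0(\tau/\rho^2)\psi(0)+O(a\ell\|\psi\|_{C^1}).
\]
In view of \eqref{A}, we may take $p(\tau):=p_0(\tau/\rho^2)$.
\end{proof}

\begin{proof}[Proof in case {\rm(P)}]
For $\tau\ge-\rho^2/2$ put
\[
\Lambda(\tau):=\big(aG_{\rho^2+\tau}(0)\big)^{\alpha-1}=a^{\alpha-1}(4\pi\ell^2)^{-n(\alpha-1)/2}.
\]
Since $n(\alpha-1)\ge2$, the integral $\int_0^1\Lambda\,d\tau$ tends to infinity as $\rho\to0$. For $\rho=1$ and small $a$ it is less than $\eta$. We choose $\rho\in(0,1)$ so that
\[
\int_0^1\Lambda\,d\tau=\eta .
\]
As $\Lambda$ is decreasing, $\eta\le\Lambda(0)$, so $\rho^n\le Ca$. Also $\tau\Lambda(\tau)\le\eta$ for $0<\tau\le1$, and $\Lambda(\tau)\approx\Lambda(\rho^2)$ for $\tau\le\rho^2$. Hence, with $C'=C'(n,\alpha)$,
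\begin{equation}\label{Lam}
\ell^2\Lambda(\tau)\le C'\eta\quad\text{on }[-\rho^2/2,1],\qquad\int_{-\rho^2/2}^1\Lambda\,d\tau\le C'\eta .
\end{equation}

Let $V$ solve $\partial_\tau V=\Delta V+V^\alpha$ with $V(-\rho^2/2)=aG_{\rho^2/2}$. The function
\[
\Big(1-(\alpha-1)\int_{-\rho^2/2}^\tau\Lambda\Big)^{-\beta}aG_{\rho^2+\tau}
\]
is a supersolution. So, if $\eta_0$ is small, $V$ exists up to $\tau=1$ and
\begin{equation}\label{gauss}
aG_{\rho^2+\tau}\le V(\tau)\le2aG_{\rho^2+\tau}.
\end{equation}
Together with \eqref{Lam} this gives (1) and $V^{\alpha-1}\le C\ell^{-2}$. Interior estimates on cylinders of radius $\ell/2$, applied to $V$ and then to $\partial_\tau V$, yield
\[
V+\ell|\nabla V|+\ell^2|\partial_\tau V|+\ell^4|\partial^2_\tau V|\le Ca\ell^{-n}e^{-|z|^2/(C\ell^2)},\qquad 0\le\tau\le1.
\]
Thus $[V]\le C\Gamma$, which proves (3) and the first part of (2). The second part is clear where $V^{\alpha-1}\le\tau^{-1/2}$. Elsewhere $V>\tau^{-\beta/2}$, so that $V^{\alpha-1}\le C\tau^{-1}\le C\tau^{\beta/2-1}V$.

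Let $M(\tau):=\int V(\tau)\,dz$ and $m:=M(1)\in[a,2a]$. By \eqref{gauss},
\[
\alpha^{-n/2}a\Lambda\le M'=\int V^\alpha\,dz\le2^\alpha\alpha^{-n/2}a\Lambda .
\]
Integration over $[0,1]$ gives (5).

For (4), put $\tau_1=a^{1/n}$. Then $\int_{\tau_1}^1\Lambda\le\Lambda(\tau_1)\le Ca^{(\alpha-1)/2}$. For $\tau\ge2\tau_1$, Duhamel's formula and \eqref{gauss} give
\[
\|V(\tau)-e^{(\tau-\tau_1)\Delta}V(\tau_1)\|_{L^\infty}+\big(m-M(\tau_1)\big)\tau^{-n/2}\le Ca^{1+\frac{\alpha-1}2}\tau^{-n/2}.
\]
Since $\rho^2\le\tau_1$ for small $a$, we have $\int|z|V(\tau_1)\,dz\le Ca\sqrt{\tau_1}$. Therefore
\[
\|e^{(\tau-\tau_1)\Delta}V(\tau_1)-M(\tau_1)G_\tau\|_{L^\infty}\le Ca\sqrt{\tau_1}\,\tau^{-(n+1)/2},
\]
and (4) follows.
\end{proof}

\section{Existence of forward self-similar solutions}\label{s:ex}

We keep the cases (O) and (P), and fix $\sigma:=\frac14\min\{c,\,d-k\}$. In case (P), $\|\cdot\|$ denotes the norm of $L^1(\Sp)$. In case (O) it denotes the weaker norm
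\[
\|\xi\|:=\sup\Big\{\int_\Sp\xi\psi\,d\theta\ ;\ \|\psi\|_{C^2(\Sp)}\le1\Big\}.
\]

\subsection{One generation of blocks}
The next proposition replaces an initial value $\xi$ by a smaller one, $g$, which turns into $\xi$ within a short time.

\begin{prop}\label{p:step}
There is $C_2=C_2(n,\alpha,b)$ with the following property. Let $\xi\in C^2(\Sp)$, $M>0$ and $0<\delta<1$. Then there are $U\in C^2([0,\infty)\times\Sp)$ and $0\le\mu\in L^\infty(\Sp)$ such that, with $g:=U(0)+\xi$, the following hold.
\begin{enumerate}[$(1)$]
\item $U=0$ for $\tau\ge\delta$, and $|U|\le C_2\eta^\beta\tau^{-b}$.
\item $\|\mu\|_1\le\delta$, $\Psi_\mu\le\delta\tau^{-b}$ for $\tau\le1$, and
\[
|F(B+U)-F(B)-\cL U|\le\tau^{-1}\Psi_\mu\qquad\text{for all }B\in[-M,M].
\]
\item $\sup_\tau\|U(\tau)\|\le C_2\|\xi\|+\delta$. In case {\rm(O)}, $\|g\|\le\delta$. In case {\rm(P)},
\[
\|g\|\le\frac{\|\xi\|}{1+c_1\eta},\qquad\int_0^1\Big\|\sup_{|B|\le M}|F(B+U)-F(B)|\Big\|_1d\tau\le C_2\eta\|\xi\|+\delta .
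\]
\end{enumerate}
\end{prop}

\begin{proof}
We may assume $\xi\ne0$. The parameter $a$ of Lemma \ref{l:block} will be taken small. In this proof, $C$ and the implied constants may depend on $\xi$, $M$ and $\eta$, but not on $a$.

\smallskip\noindent
{\it Step 1: placing the blocks.}
Let $K$ be the constant of Lemma \ref{l:points}, and put $h:=(a/K)^{1/n}$. That lemma gives points $\theta_1,\dots,\theta_N$ at mutual distance at least $h$, and signs $\iota_j$, such that $\nu:=m\sum_j\iota_j\delta_{\theta_j}$ satisfies
\begin{equation}\label{nu}
Nm\le\|\xi\|_1,\qquad\Big|\int\psi\,d\nu-\int\psi\xi\,d\theta\Big|\le C\sqrt h\,\|\psi\|_{C^1}.
\end{equation}
In particular $N\ge1$ for small $a$. Fix a smooth $\zeta:[0,\infty)\to[0,1]$ with $\zeta=1$ on $[0,\frac12]$ and $\zeta=0$ on $[1,\infty)$. Regard $V$ and $\Gamma$ as functions of $(\tau,|z|)$, and set
\[
r_j:=\dist(\theta,\theta_j),\qquad V^j:=\zeta(r_j)V(\tau,r_j),\qquad Z:=\sum_j\iota_jV^j .
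\]

For pointwise estimates at a given $\theta$, label the points so that $\theta_1$ is a nearest one. Then $r_j\ge h/2$ for $j\ne1$, and at most $C(r/h)^n$ of these $r_j$ are at most $r$. Summing over dyadic values of $r$ and using $a=Kh^n$, we get
\begin{equation}\label{far}
\sum_{j\ne1}\Gamma(\tau,r_j)+a\sum_{j\ne1}r_j^{c-n}\le C .
\end{equation}
Since $h/2\ge a^{(1+c)/n}$ for small $a$, Lemma \ref{l:block} (3) gives
\begin{equation}\label{far2}
\sum_{j\ne1}|V(\tau,r_j)|\le C,\qquad Z=\iota_1V^1+O(1).
\end{equation}

\smallskip\noindent
{\it Step 2: the error for $Z-\xi$.}
Put $R:=\tau^{c-1}(1+\Gamma(\tau,r_1))$. On functions of $r=r_j$ we have $\Delta_\Sp=\partial_r^2+(n-1)\cot r\,\partial_r$, and $\cot r-1/r=O(r)$ for $r\le1$. So \eqref{L} and Lemma \ref{l:block} (2) give
\[
\cL V^j=\zeta(r_j)(\partial_\tau V-\Delta V)+O([V])=\zeta(r_j)F(V)+O\big(\tau^{c-1}\Gamma\big),
\]
where $V$, $[V]$ and $\Gamma$ are evaluated at $(\tau,r_j)$. The terms $\zeta(r_1)F(V)$ and $F(V^1)$ differ only if $r_1\ge\frac12$, and then both are bounded. Summing over $j$ and using \eqref{far} and \eqref{far2}, we obtain for $\tau\le1$
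\begin{equation}\label{LZ}
\cL(Z-\xi)=\iota_1F(V^1)+O(R),\qquad\tau\partial_\tau Z=O(R).
\end{equation}
For $|B|\le M$, \eqref{far2} and the second part of Lemma \ref{l:block} (2) give
\begin{equation}\label{FZ}
|F(B+Z-\xi)-F(B)-\iota_1F(V^1)|\le C(1+|V^1|^{\alpha-1})\le CR .
\end{equation}

\smallskip\noindent
{\it Step 3: the cut-off in $\tau$.}
Put $\tau_*:=a^{c_*}$ with $c_*:=\frac1{n+3}\min\{c,\frac1{2n}\}$, and let $\tau_*/2\le\tau\le\tau_*$. The function $\psi(\theta'):=(\zeta G_\tau)(\dist(\theta,\theta'))$ has $C^1$ norm at most $C\tau^{-(n+1)/2}$, and $\int\psi\xi\,d\theta'=\xi(\theta)+O(\sqrt\tau)$. By Lemma \ref{l:block} (4) and \eqref{nu},
\begin{equation}\label{late}
|Z-\xi|\le C\big(a^c\tau^{-\frac{n+2}2}+\sqrt h\,\tau^{-\frac{n+1}2}+\sqrt\tau\big)\le C\sqrt\tau .
\end{equation}
In particular $V^1=O(1)$ for these $\tau$, by \eqref{far2}. Define
\[
U:=\zeta(\tau/\tau_*)\,(Z-\xi),
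\]
so that $g=Z(0)$. For $\tau_*/2\le\tau\le\tau_*$ we have $F(B+U)-F(B)=O(1)$. Moreover, by \eqref{LZ}, \eqref{late} and $c\le\frac12$,
\[
|\cL U|\le|\cL(Z-\xi)|+C\tau^{-1}|Z-\xi|+C\tau|\partial_\tau Z|\le CR .
\]
For $\tau\le\tau_*/2$ we use \eqref{LZ} and \eqref{FZ}. Altogether, for $\tau\le\tau_*$,
\begin{equation}\label{res}
\begin{aligned}
|F(B+U)-F(B)-\cL U|&\le CR,\\
|F(B+U)-F(B)|&\le|V^1|^\alpha+CR .
\end{aligned}
\end{equation}
Both left-hand sides vanish for $\tau\ge\tau_*$. By Lemma \ref{l:block} (1) and \eqref{far2}, $|U|\le C_1\eta^\beta\tau^{-b}+C$. Since $\tau_*\to0$ as $a\to0$, this proves (1).

\smallskip\noindent
{\it Step 4: the majorant.}
Let $\mu_0:=1+a\sum_j(\rho+r_j)^{c-n}$. Then $\|\mu_0\|_1\le C$ by \eqref{nu}. We claim that
\begin{equation}\label{Psi0}
\Psi_{\mu_0}\approx\tau^\sigma\Big(1+a\sum_j(\ell+r_j)^{c-n}\Big),\qquad\tau\le1.
\end{equation}
We apply Lemma \ref{l:lin} (1) to each term. The lower bound holds because $\rho+r_j(\theta')\le2\ell+r_j(\theta)$ when $\dist(\theta,\theta')\le\sqrt\tau$. For the upper bound, note first that the Gaussian average of $(\rho+r_j)^{c-n}$ is at most $C\min\{\rho,\sqrt\tau\}^{0}\max\{\rho,\sqrt\tau\}^{c-n}\le C\ell^{c-n}$. This suffices if $r_j(\theta)\le\ell$. If $r_j(\theta)>\ell$, the region $r_j(\theta')\ge r_j(\theta)/2$ contributes at most $Cr_j(\theta)^{c-n}$. On the complementary region the normalized Gaussian is at most $Cr_j(\theta)^{-n}$, and the integral of $r_j(\theta')^{c-n}$ is at most $Cr_j(\theta)^c$. This proves \eqref{Psi0}.

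By \eqref{Psi0}, \eqref{far} and Lemma \ref{l:block} (1), we have $\Psi_{\mu_0}\le C\tau^{-b}$ for $\tau\le1$. Next, $\Gamma(\tau,r_1)\le\tau^{-c/2}a(\ell+r_1)^{c-n}$. Since $\sigma\le c/4$, it follows that
\[
R\le C\tau^{\frac c2-1-\sigma}\Psi_{\mu_0}\le C\tau_*^{c/4}\,\tau^{-1}\Psi_{\mu_0},\qquad\tau\le\tau_* .
\]
By \eqref{res}, assertion (2) holds for small $a$ with $\mu:=C\tau_*^{c/4}\mu_0$.

\smallskip\noindent
{\it Step 5: proof of $(3)$.}
In normal coordinates at $\theta_j$, the surface measure is $(\sin|z|/|z|)^{n-1}dz$.

In case (P) this density is at most $1$, so Lemma \ref{l:block} (5) and \eqref{nu} give
\[
\|Z(\tau)\|_1\le\|\xi\|_1,\qquad\|Z(0)\|_1\le\frac{\|\xi\|_1}{1+c_1\eta},\qquad\sum_j\int_0^1\|V^j\|_\alpha^\alpha\,d\tau\le C_1\eta\|\xi\|_1 .
\]
Also $\|R(\tau)\|_1\le C\tau^{c-1}(1+Na)$, so $\int_0^{\tau_*}\|R\|_1\,d\tau\le C\tau_*^c$. Now (3) follows from \eqref{res}.

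In case (O), let $\psi\in C^2(\Sp)$. We apply Lemma \ref{l:block} (5) to the function $\zeta(|z|)\,\psi(\exp_{\theta_j}z)\,(\sin|z|/|z|)^{n-1}$ and sum over $j$. With \eqref{nu} this gives
\[
\|Z(\tau)-p(\tau)\xi\|\le C\big(a^c+\sqrt{\tau_*}+\sqrt h\big),\qquad0\le\tau\le\tau_* .
\]
The right-hand side tends to zero with $a$. Since $p(0)=0$ and $|p|\le C_1$, (3) follows.
\end{proof}

\subsection{Proofs of Theorems \ref{t:all} and \ref{t:mild}}
For Theorem \ref{t:all} we use case (O) with some $b\in\big(\frac1\alpha,\min\{\beta,\frac{k-s}2\}\big)$, and we put $\eta_i:=1$. For Theorem \ref{t:mild} we use case (P), and we put $\eta_i:=\eta_1/i$ with $\eta_1\le\eta_0$ small. Let $\delta_0\in(0,1)$ be small. Write
\[
\omega=\sum_{i\ge1}\omega_i,\qquad\omega_i\in C^2(\Sp),\qquad\sum_i\|\omega_i\|_1<\infty .
\]

\smallskip\noindent
{\it Step 1: the iteration.}
Start with $W_0=0$ and $g_0=0$. Given $W_{i-1}$ and $g_{i-1}$, put
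\[
\xi_i:=g_{i-1}-\omega_i,\qquad M_i:=1+\sup|W_{i-1}|.
\]
Choose $\delta_i\le\delta_{i-1}/2$ so small that
\begin{equation}\label{delta}
M_i\le\eta_i^\beta\delta_i^{-b},\qquad\sup_{\tau\le\delta_i}\|W_{i-1}(\tau)-W_{i-1}(0)\|_1\le2^{-i}.
\end{equation}
Let $U_i,\mu_i,g_i$ be given by Proposition \ref{p:step} for $\xi_i,M_i,\delta_i,\eta_i$, and set $W_i:=W_{i-1}+U_i$. Since $U_i(0)=g_i-g_{i-1}+\omega_i$, we have
\begin{equation}\label{tele}
W_{i-1}(0)=\xi_i+\sum_{j\le i}\omega_j .
\end{equation}

We claim that $\|\xi_i\|\to0$. In case (O), $\|\xi_{i+1}\|\le\delta_i+\|\omega_{i+1}\|_1$. In case (P),
\[
\|\xi_{i+1}\|\le\|\xi_i\|-\frac{c_1\eta_i}{1+c_1\eta_i}\|\xi_i\|+\|\omega_{i+1}\|_1 .
\]
Hence the sequence $\|\xi_i\|$ converges, and
\begin{equation}\label{summ}
\sum_i\eta_i\|\xi_i\|<\infty\qquad\text{in case (P)}.
\end{equation}
Since $\sum_i\eta_i=\infty$, the limit is zero.

\smallskip\noindent
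{\it Step 2: the solution.}
Put $W:=\sum_iU_i$ and $\mu:=\sum_i\mu_i$. The first sum is locally finite for $\tau>0$, and $W=0$ for $\tau\ge\delta_1$. For $\delta_{i+1}\le\tau\le\delta_i$ we have $W=W_{i-1}+U_i$, so \eqref{delta} gives
\begin{equation}\label{Wb}
|W|\le(C_2+1)\,\eta_i^\beta\tau^{-b},\qquad\delta_{i+1}\le\tau\le\delta_i .
\end{equation}
By Proposition \ref{p:step} (2),
\[
|F(W)-\cL W|\le\sum_i\big|F(W_{i-1}+U_i)-F(W_{i-1})-\cL U_i\big|\le\tau^{-1}\Psi_\mu .
\]
Moreover $\|\mu\|_1\le\delta_0$, and $\Psi_\mu\le\delta_0\tau^{-b}$ for $\tau\le1$. In case (O), \eqref{Wb} gives $|W|\le C\delta_0^{\beta-b}\tau^{-\beta}$. In case (P) it gives $|W|\le C\eta_1^\beta\tau^{-\beta}$. If $\delta_0$, and in case (P) also $\eta_1$, is small, then Proposition \ref{p:corr} applies. We obtain $w=W+v$, with $|v|\le2C_0\Psi_{\bar\mu}$, such that $u:=\widehat w$ is a self-similar solution.

We have $|v|\le C\delta_0\tau^{-b}$ for $\tau\le1$ and $|w|\le C\delta_0\tau^{-k/2}$ for $\tau\ge1$. In case (O), also $|W|\le C\delta_0^{(k-s)/2-b}\tau^{-(k-s)/2}$. So in both cases \eqref{decayw} holds with an arbitrarily small constant, which proves \eqref{decay}.

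In case (P), $\tau^\beta W\to0$ uniformly as $\tau\to0$, since $\eta_i\to0$. The same holds for $\tau^\beta\Psi_{\bar\mu}$, because each $\mu_i$ is bounded and $\tau^\beta\Psi_{\mu_i}\le\delta_i$. Hence $|y|^{\gamma/(\alpha-1)}f(y)\to0$ as $|y|\to\infty$.

\smallskip\noindent
{\it Step 3: the initial datum.}
Let $\delta_{i+1}\le\tau\le\delta_i$. By \eqref{delta}, \eqref{tele} and Proposition \ref{p:step} (3),
\[
\|W(\tau)-\omega\|\le2^{-i}+\sum_{j>i}\|\omega_j\|_1+(C_2+1)\|\xi_i\|+\delta_i .
\]
Also $\|v(\tau)\|_1\le C\tau^\sigma$ by Lemma \ref{l:lin}. Thus $\|w(\tau)-\omega\|\to0$ as $\tau\to0$, and $\sup_{\tau>0}\|w(\tau)\|<\infty$. For a Schwartz function $\psi$,
\[
\Big|\int_{\R^d}(u(t)-\varphi)\psi\,dx\Big|\le\int_0^\infty r^{d-1-k}\,\|w(t/r^2)-\omega\|\,\|\psi(r\,\cdot)\|_{C^2(\Sp)}\,dr .
\]
Since $k<d$, this tends to zero as $t\to0$ by dominated convergence. If $\omega\ne0$, no solution with datum $\varphi$ has zero profile, so letting $\ep\to0$ in \eqref{decay} gives infinitely many solutions. Theorem \ref{t:all} is proved.

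\smallskip\noindent
{\it Step 4: in case {\rm(P)} the solution is mild.}
Here $\|\cdot\|=\|\cdot\|_1$. Hence, as $t\to0$,
\[
\int_{|x|<R}|u(t)-\varphi|\,dx=\int_0^Rr^{d-1-k}\|w(t/r^2)-\omega\|_1\,dr\to0 .
\]
For $\tau\le1$ we have $|F(w)-F(W)|\le C\tau^{-1}|v|$. By Proposition \ref{p:step} (3) and \eqref{summ},
\[
I:=\int_0^1\|F(w)\|_1\,d\tau\le\sum_i\big(C_2\eta_i\|\xi_i\|+\delta_i\big)+C\int_0^1\tau^{\sigma-1}d\tau<\infty .
\]
The integral of $|x|^\gamma|u|^\alpha$ over $\{t\le|x|^2\le R^2\}$ equals $I\int_0^Rr^{d-1-k}dr$. On $\{|x|^2\le t\le R^2\}$ we have $|u|\le Ct^{-k/2}$, so the integral over this set is at most $C\int_0^{R^2}t^{-1+(d-k)/2}dt$. Both are finite. This completes the proof of Theorem \ref{t:mild}.\qed

\subsection{Proof of Corollary \ref{c:dense}}
Run the iteration in case (P) for a given $\omega\in L^1(\Sp)$, and stop at step $i$. The estimates of Step 2 show that Proposition \ref{p:corr} applies to $W_i$ and $\sum_{j\le i}\mu_j$. Both functions are bounded, so the resulting $w$ is bounded and $w(\tau)\to W_i(0)$ uniformly as $\tau\to0$. By \eqref{decayw}, its profile is $O((1+|y|)^{-k})$, and the angular part of its datum is $W_i(0)\in C^2(\Sp)$. By \eqref{tele}, $W_i(0)\to\omega$ in $L^1(\Sp)$.\qed

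\section{Nonexistence of self-similar solutions}\label{s:non}

\subsection{Proof of Theorem \ref{t:non} $(i)$}
Suppose that $u=\widehat w$ is such a solution, and put $b=\frac{k-s}2<\frac1\alpha$. Choose $\sigma\in(0,\frac{d-k}2)$ with $\sigma\le1-\alpha b$. By \eqref{decayw} and Lemma \ref{l:lin}, $|F(w)|\le C\Pi\Psi_1$. So the integral in \eqref{duhamel} converges absolutely, and
\[
|u-e^{t\Delta}\varphi|\le C\widehat{\Psi_1}.
\]
Near the unit sphere, $u-e^{t\Delta}\varphi$ is thus bounded, vanishes at $t=0$, and solves the heat equation with a bounded source. By parabolic regularity, $w(\tau)=u(\tau,\cdot)|_\Sp\to\omega$ in $C^1(\Sp)$ as $\tau\to0$.

Since $f$ is bounded near the origin and $\gamma>-2$, rescaled elliptic estimates give $|y||\nabla f(y)|\le C$ for $|y|\le1$. Hence $w$, $\nabla_\Sp w$ and $\tau\partial_\tau w$ are $O(\tau^{-k/2})$ as $\tau\to\infty$. Therefore
\[
H(\tau):=2\tau^2\|\partial_\tau w\|_2^2-\cE(w(\tau))\to0\qquad\text{as }\tau\to\infty .
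\]
The equation $\cL w=F(w)$ reads
\[
\big(1-(8+4k-2d)\tau\big)\partial_\tau w=4\tau^2\partial_\tau^2w+\Delta_\Sp w-k(d-2-k)w+F(w).
\]
Multiplying by $\partial_\tau w$ and integrating over $\Sp$, we find
\[
H'(\tau)=\big(1+2(d-2-2k)\tau\big)\|\partial_\tau w\|_2^2 .
\]
The assumption on $\alpha$ means that $2k\le d-2$, so $H$ is nondecreasing. It follows that $H\le0$, and hence $\cE(w(\tau))\ge0$ for all $\tau$. Letting $\tau\to0$ gives $\cE(\omega)\ge0$, a contradiction.\qed

\subsection{Proof of Theorem \ref{t:non} $(ii)$}
Let $u=\widehat w$ be a mild solution satisfying \eqref{decay}. By \eqref{decayw},
\[
\mathcal V(\tau):=\|w(\tau)\|_\infty^{\alpha-1}\le C'\ep^{\alpha-1}\Pi(\tau),
\]
where $C'$ does not depend on $u$ or $\ep$. Let $\tau$ be small. Since $u(t)$ is bounded in $L^1_{loc}$ as $t\to0$, we have $\int_{\tau/4}^{2\tau}\|w(\tau')\|_1\,d\tau'\le C\tau$. On the cylinder $(\tau/2,\tau]\times\{|x-\theta|<\sqrt\tau\}$, the function $u$ solves a linear heat equation with a potential bounded by $C/\tau$. The local maximum estimate, written in terms of $w$, gives
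\[
|w(\tau,\theta)|\le C\tau^{-1-\frac n2}\int_{\tau/4}^{2\tau}\int_{\dist(\theta,\theta')\le C\sqrt\tau}|w(\tau',\theta')|\,d\theta'\,d\tau' .
\]
Hence $\|w(\tau)\|_1\le C$ and $\|w(\tau)\|_\infty\le C\tau^{-n/2}$ for $\tau\le1$.

Under either assumption, there is $\sigma\in(0,\frac{d-k}2)$, depending only on $d,\gamma,\alpha,s$, such that $\mathcal V\le C\tau^{\sigma-1}$ for $\tau\le1$. In the first case this follows from \eqref{decayw}, and in the second from $n(\alpha-1)<2$.

Let $w_-:=\max\{-w,0\}$, and let $\bar w(\tau)$ be its mean over $\Sp$. Since $\varphi\ge0$, \eqref{duhamel} gives $w_-\le\cG(\mathcal Vw_-)$. Averaging over rotations, we get
\[
\bar w\le\cG(\mathcal V\bar w).
\]
The bounds above show that $\mathcal V\bar w\le C\Pi\Psi_1$. By Lemma \ref{l:lin} (2), the number $X:=\sup\bar w/\Psi_1$ is therefore finite. The same lemma then gives $X\le C_0C'\ep^{\alpha-1}X$. For small $\ep$ we conclude that $u\ge0$. Then \eqref{duhamel} yields $f(0)\ge(e^\Delta\varphi)(0)>0$, which contradicts $|f(0)|\le\ep$ if $\ep$ is small.\qed

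\section{Appendix}

\begin{lem}\label{l:points}
Let $\xi\in L^\infty(\Sp)$. There are constants $K$ and $C$ such that, for all small $h>0$ and all $m\in[Kh^n,2Kh^n]$, there are points $\theta_1,\dots,\theta_N\in\Sp$ at mutual distance at least $h$, and signs $\iota_j\in\{\pm1\}$, for which \eqref{nu} holds for every $\psi\in C^1(\Sp)$.
\end{lem}

\begin{proof}
Take a maximal $\sqrt h$-separated subset of $\Sp$, and partition $\Sp$ into its Voronoi cells $Q$. There are at most $Ch^{-n/2}$ cells. Each contains the open ball of radius $\sqrt h/2$ about its centre, and lies in the closed ball of radius $\sqrt h$. The concentric ball of radius $\sqrt h/4$ contains at least $C^{-1}h^{-n/2}$ points at mutual distance at least $h$.

Since $|\int_Q\xi|\le C\|\xi\|_\infty h^{n/2}$, for large $K$ we can select $\lfloor|\int_Q\xi|/m\rfloor$ of these points. Give them the sign of $\int_Q\xi$. The selected points of all cells are at mutual distance at least $h$. We have $|\nu|(Q)\le\int_Q|\xi|$ and $|\nu(Q)-\int_Q\xi|\le m$. The first inequality gives $Nm\le\|\xi\|_1$. Replacing $\psi$ on each cell by its value at the centre, we obtain
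\[
\Big|\int\psi\,d\nu-\int\psi\xi\,d\theta\Big|\le2\sqrt h\,\|\nabla\psi\|_\infty\|\xi\|_1+Cmh^{-n/2}\|\psi\|_\infty\le C\sqrt h\,\|\psi\|_{C^1}.\qedhere
\]
\end{proof}

\end{document}
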